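\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\providecommand{\R}{\mathbb R}
\providecommand{\E}{\mathop{\mathsf{E}{}}\nolimits}
\providecommand{\e}{\mathrm{e}}
\providecommand{\drm}{\mathrm{d}}
\providecommand{\ent}{\mathop{\mathrm{H}{}}\nolimits}
\providecommand{\norm}[1]{\lVert #1 \rVert}
\providecommand{\abs}[1]{\lvert #1\rvert}
\providecommand{\one}{\mathbf 1}
\providecommand{\prim}{\mathcal I}
\providecommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\title{Representation formula for the entropy of an arbitrary measure on Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
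We show that every probability measure absolutely continuous with respect to the Wiener measure is the law of a given Brownian motion plus a drift adapted to it, and that this drift can be taken almost surely close to F\"ollmer's drift. Consequently Lehec's formula for the relative entropy holds for all measures, with an infimum in place of the minimum, and the Bou\'e--Dupuis formula holds for all measurable functions.
\end{abstract}

\section{Introduction: Lehec's formula}

Let $\gamma$ be the Wiener measure, let $\norm{\cdot}$ be the Cameron--Martin norm and let $B$ be a Brownian motion on some filtered probability space. In~\cite{lehec}, Lehec establishes the following counterpart of the variational formulas of Borell~\cite{borell} and Bou\'e and Dupuis~\cite{boue-dupuis}:
\begin{equation}
\label{lehec}
\ent(\mu\mid\gamma)=\min\Bigl\{\frac12\E\norm U^2 \ :\ U \text{ adapted},\ B+U\text{ has law }\mu\Bigr\}.
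\end{equation}
Here $\ent$ is the relative entropy, and $\mu$ is assumed to have a density $\Phi(w_{t_1},\dotsc,w_{t_n})$, with $\Phi$ bounded away from $0$ and $\Phi,\nabla\Phi$ Lipschitz. The proof rests on F\"ollmer's work~\cite{follmer1,follmer2}, which attaches to any $\mu\ll\gamma$ a non-anticipating functional $b$ such that $\mu$ is the law of a weak solution of
\begin{equation}
\label{SDE}
X_t=B_t+\int_0^t b_s(X)\,\drm s .
\end{equation}
The assumptions on $\Phi$ give pathwise uniqueness, under which this equation can be solved with the prescribed $B$.

Some restriction is needed for~\eqref{lehec}. In the Brownian filtration, the energy equals a finite entropy only when $B+U$ is a strong solution of~\eqref{SDE}, see \"Ust\"unel~\cite{ustunel09}, and by Tsirelson's example~\cite{tsirelson} there may be no such solution. The filtration of the coordinate process under $\mu$ need not even be generated by a Brownian motion~\cite{dfst}. For a general $\mu$ the first question is thus whether the set in~\eqref{lehec} is non-empty. This is the problem of realizing a density by an adapted shift. \"Ust\"unel and Zakai~\cite[section 2.7]{uz} proved that the realizable measures are dense in total variation, and the survey of Feyel, \"Ust\"unel and Zakai~\cite[section 3]{fuz} records their characterization as an open problem. The criteria given in~\cite{fuz,ustunel09} tell whether a given shift realizes a given density, but they do not produce the shift.

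We prove that every $\mu\ll\gamma$ is realizable, and that for every probability measure $\mu$
\begin{equation}
\label{formula}
\ent(\mu\mid\gamma)=\inf\Bigl\{\frac12\E\norm U^2 \ :\ U \text{ adapted to } B,\ B+U\text{ has law }\mu\Bigr\}.
\end{equation}
In fact equation~\eqref{SDE} always acquires a strong solution, with law exactly $\mu$, once we tolerate an error whose Cameron--Martin norm is almost surely at most $\epsilon$. If $b$ is bounded by $K$, the derivative of $U$ can moreover be bounded by $K+\epsilon$. This is Theorem~\ref{main}. An example shows that neither $\epsilon$ can be removed, and that the derivative of the error cannot be made uniformly small.

Lassalle~\cite{lassalle} identified the entropy with the value of a causal Monge--Kantorovich problem. In this language~\eqref{formula} says that the causal Monge problem has the same value. Density theorems for adapted maps with both marginals fixed are known in finite discrete time~\cite{bl}, and for bicausal couplings of strongly solvable equations~\cite{cont-lim}. They do not cover the present situation.

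The proof has two steps. A Baire category argument first shows that $\mu$ is a mixture of nearby measures for which~\eqref{SDE} has a strong solution. The idea is reminiscent of Erd\H{o}s' decomposition of a real number as a sum of two Liouville numbers~\cite{erdos}, and of the category proofs of the Sinai and Ornstein theorems~\cite{burton}; for genericity of strong existence in other settings see~\cite{mezerdi} and its references. Sampling from the mixture requires additional randomness. In the second step we extract it from $B$, by means of Tsirelson's drift.

\section{The formula for an arbitrary measure}

Let $\mathbb W$ be the space of continuous paths $\R_+\to\R^d$ starting from $0$, with the topology of locally uniform convergence. We write $x$ for the coordinate process and $(\mathcal G_t)$ for its filtration. For a function $f\colon\R_+\to\R^d$ let $\norm f_2$ be its norm in $\mathrm L^2$ and let $\prim f$ be the path $t\mapsto\int_0^tf_s\,\drm s$. The Cameron--Martin space $\mathbb H$ consists of the paths $\prim f$ with $\norm{\prim f}:=\norm f_2<+\infty$. Filtrations are completed by the null sets. A \emph{drift} is an adapted process $U=\prim u$ with paths in $\mathbb H$. It is \emph{strong} if it is adapted to the natural filtration of $B$. Pointwise inequalities between processes are meant almost surely, for almost every time. The case of a finite horizon is obtained by extending paths with independent Brownian increments.

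We shall rely on three known results.
\begin{enumerate}
\item[(A)] If $U$ is a drift, the law $\mu$ of $B+U$ satisfies $\mu\ll\gamma$ and $\ent(\mu\mid\gamma)\le\frac12\E\norm U^2$. See~\cite[Proposition 1]{lehec} and~\cite[chapter 7]{ls}.
\item[(B)] If $\mu\ll\gamma$, there is a $\mathcal G$-progressive process $b$ such that, under $\mu$, we have $\norm b_2<+\infty$ almost surely, $W=x-\prim b$ is a $\mathcal G$-Brownian motion, and $\ent(\mu\mid\gamma)=\frac12\E^\mu\norm b_2^2$. See~\cite{follmer1,follmer2} or~\cite[Theorem 2]{lehec}. We call $b$ the F\"ollmer drift of $\mu$.
\item[(C)] If $X=B+\prim u$, with $u$ progressive and $\E\int_0^t\abs{u_s}\,\drm s<+\infty$ for all $t$, and if $\bar u_t=\E(u_t\mid X_s,\,s\le t)$, then the innovation $X-\prim\bar u$ is a Brownian motion in the filtration of $X$. See~\cite[chapter 7]{ls}.
\end{enumerate}
If $U=\prim u$ is a drift as in (C) and $X$ has law $\mu$, the uniqueness of the semimartingale decomposition of $X$ gives
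\begin{equation}
\label{projection}
\E(u_t\mid X_s,\,s\le t)=b_t(X).
\end{equation}
Hence, when $\E\norm U^2<+\infty$,
\begin{equation}
\label{pythagoras}
\E\norm U^2=2\ent(\mu\mid\gamma)+\E\norm{u-b(X)}_2^2 .
\end{equation}

\subsection{Perturbations of F\"ollmer's drift}

Until the end of subsection~\ref{baire-section} we fix $\mu\ll\gamma$ and $\epsilon\in(0,1/2]$, and $\E$ denotes expectation under $\mu$. Let $b$ and $W$ be as in (B), and let $K\in[0,+\infty]$ be the essential supremum of $\abs b$ for $\drm t\otimes\mu$. Given a $\mathcal G$-progressive process $c$ with $\norm c_2<+\infty$ almost surely, set
\[
M^c_t=1+\int_0^tc_s\cdot\drm W_s .
\]
Let $\mathcal P$ be the Hilbert space of the progressive processes satisfying $\E\norm c_2^2<+\infty$.

\begin{defi}
Let $\mathcal C$ be the set of all $c\in\mathcal P$ such that
\begin{equation}
\label{C1}
\norm c_2\le\epsilon\quad\text{and}\quad\sup_t\abs{M^c_t-1}\le\epsilon\quad\text{almost surely,}
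\end{equation}
and, in case $K<+\infty$,
\begin{equation}
\label{C2}
\abs{M^cb+c}\le(K+\epsilon)M^c .
\end{equation}
\end{defi}

The set $\mathcal C$ is convex and contains $0$. It is closed by Doob's inequality. For $c\in\mathcal C$ put
\[
\mu^c=M^c_\infty\,\mu,\qquad a^c=b+c/M^c,\qquad W^c=x-\prim a^c .
\]
By Girsanov's theorem $W^c$ is a $\mathcal G$-Brownian motion under $\mu^c$, so that $a^c$ is the F\"ollmer drift of $\mu^c$. Since $M^c\ge1/2$ we have
\begin{equation}
\label{bounds}
\norm{a^c-b}_2\le2\epsilon,\qquad\abs{a^c}\le K+\epsilon .
\end{equation}
The next quantity measures how far $x$ is from being a function of $W^c$. Fix a Borel injection $\phi\colon\mathbb W\to[0,1]$ and let
\[
\Delta(c)=\inf_g\E\abs{\phi(x)-g(W^c)},
\]
where $g$ runs over the Borel functions $\mathbb W\to[0,1]$. Under $\mu$ the law of $W^c$ is at most $2\gamma$. So the infimum may be restricted to a fixed sequence $(g_i)$ of continuous functions, dense in $\mathrm L^1(\gamma;[0,1])$.

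\begin{lem}
\label{usc}
The map $c\mapsto W^c$ is continuous on $\mathcal C$ for the convergence in probability, and $\Delta$ is upper semicontinuous.
\end{lem}
\begin{proof}
For $c,c'\in\mathcal C$,
\[
\norm{W^c-W^{c'}}\le2\norm{c-c'}_2+4\epsilon\sup_t\abs{M^c_t-M^{c'}_t},
\]
and Doob's inequality gives the first claim. Thus $\Delta$ is the infimum of the continuous functions $c\mapsto\E\abs{\phi(x)-g_i(W^c)}$.
\end{proof}

\subsection{The splitting lemma}

Set $n=2$ if $K=+\infty$. Otherwise fix an integer $n$ such that
\begin{equation}
\label{choice-n}
n-1\ge8(2K+\epsilon)/\epsilon .
\end{equation}
We shall split each perturbation into $n$ pieces. One of them has small $\Delta$, and the $n-1$ others compensate for the change.

\begin{lem}
\label{split}
Let $\theta\in[3/4,1)$, let $(c_y)_{y\in\Lambda}$ be a finite family in $\theta\mathcal C$ with $\sum_yc_y=0$, and let $\eta>0$. For every small enough $h>0$ there are families $(\hat c_y)$ and $(\check c_y)$ in $\mathcal C$ with the following properties.
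\begin{enumerate}
\item $\sum_y\bigl(\hat c_y+(n-1)\check c_y\bigr)=0$.
\item $\hat c_y=\check c_y=c_y$ on $[0,h]$. Moreover, if $c_y=c_{y'}$ on $[0,t]$, then $\hat c_y=\hat c_{y'}$ and $\check c_y=\check c_{y'}$ on $[0,t]$.
\item $\hat c_y$ and $\check c_y$ are within distance $\eta$ of $c_y$ in $\mathcal P$.
\item $\Delta(\hat c_y)<\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M_y=M^{c_y}$ and $a_y=a^{c_y}$. As $c\mapsto M^c$ is affine and $c_y\in\theta\mathcal C$, we have some room in the constraints:
\begin{equation}
\label{room1}
\norm{c_y}_2\le\theta\epsilon,\qquad\abs{M_y-1}\le\theta\epsilon,
\end{equation}
and, if $K<+\infty$,
\begin{equation}
\label{room2}
\abs{M_yb+c_y}\le(K+\epsilon)M_y-(1-\theta)\epsilon .
\end{equation}

\emph{Construction.} Given $s>0$, let $\tilde a_y$ be the delayed average of $a_y$. It vanishes on $[0,s]$ and equals
\[
\frac1s\int_{(j-1)s}^{js}a_y(r)\,\drm r\quad\text{on }(js,(j+1)s],\quad j\ge1 .
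\]
Then $\abs{\tilde a_y}\le K+\epsilon$, and $\norm{\tilde a_y-a_y}_2\to0$ almost surely as $s\to0$. Given $h>0$, let
\[
f_y=a_y\one_{[0,h]}+\tilde a_y\one_{(h,\infty)}-b .
\]
Let $N_y$ be the stochastic exponential of $\int f_y\cdot\drm W$ and let $p_y=N_yf_y$, so that $M^{p_y}=N_y$. Put
\[
\rho=\frac1{(n-1)\abs\Lambda}\sum_yp_y,\qquad
\alpha=\min\bigl(1,4\abs\rho/\epsilon\bigr),\qquad
q_y=(1-\alpha)c_y-\rho .
\]
Let $\kappa=(1-\theta)\epsilon/(2K+1)$ if $K<+\infty$, and $\kappa=(1-\theta)\epsilon$ otherwise. Let $\tau$ be the first time at which the continuous process
\[
R_t=\sum_y\ \sum_{v\in\{p_y,q_y\}}\Bigl(\abs{M^v_t-M_y(t)}+\norm{(v-c_y)\one_{[0,t]}}_2\Bigr)
\]
reaches $\kappa$. We define
\[
\hat c_y=p_y\one_{[0,\tau]},\qquad\check c_y=q_y\one_{[0,\tau]} .
\]

Since $\sum c_y=0$ we have $\sum(p_y+(n-1)q_y)=0$, which gives property~1. The stochastic exponential of $\int(a_y-b)\cdot\drm W$ is $M_y$. So on $[0,h]$ we have $p_y=c_y$, hence $\rho=0$, $q_y=c_y$ and $R=0$. Also, the restriction of $p_y$ to $[0,t]$ is determined by that of $c_y$, while $\rho$, $\alpha$ and $\tau$ do not depend on $y$. This proves property~2.

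\emph{The constraints.} Condition~\eqref{C1} holds for $\hat c_y$ and $\check c_y$ by~\eqref{room1} and the definition of $\tau$. Assume $K<+\infty$. After time $\tau$, condition~\eqref{C2} follows from $\abs b\le K$. Before time $\tau$,
\[
\abs{N_yb+p_y}=N_y\abs{b+f_y}\le(K+\epsilon)N_y,
\]
which is~\eqref{C2} for $\hat c_y$. Still before $\tau$, we have $N_y\le2$ and so $\abs{p_y}\le2(2K+\epsilon)$. By~\eqref{choice-n} we get $\abs\rho\le\epsilon/4$, hence $\abs\rho=\alpha\epsilon/4$. Therefore
\[
\begin{split}
\abs{M_yb+q_y}&\le(1-\alpha)\abs{M_yb+c_y}+\alpha\,(KM_y+\epsilon/4)\\
&\le(K+\epsilon)M_y-(1-\theta)\epsilon ,
\end{split}
\]
where we used~\eqref{room2}, $M_y\ge1/2$ and $1-\theta\le1/4$. Since $\abs{M^{q_y}-M_y}\le\kappa$, we obtain
\[
\abs{M^{q_y}b+q_y}\le(K+\epsilon)M^{q_y}-(1-\theta)\epsilon+(2K+\epsilon)\kappa\le(K+\epsilon)M^{q_y},
\]
which is~\eqref{C2} for $\check c_y$.

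\emph{Choice of $s$.} Let $s$ tend to $0$ along a sequence, and let $h$ vary arbitrarily with $s$. All limits in this paragraph are in probability. Recall that $\norm v_2\to0$ implies $\sup_t\abs{\int_0^tv\cdot\drm W}\to0$. Since
\[
\norm{f_y-(a_y-b)}_2\le\norm{\tilde a_y-a_y}_2\to0,
\]
we get $\sup_t\abs{N_y-M_y}\to0$, and then $\norm{p_y-c_y}_2\to0$. As $\sum c_y=0$ this gives $\norm\rho_2\to0$. Next $\norm{\alpha c_y}_2\to0$, by dominated convergence along the subsequences for which $\norm\rho_2\to0$ almost surely. Thus $\norm{q_y-c_y}_2\to0$. Altogether $\sup_tR_t\to0$, and $\mu(\tau<+\infty)\to0$. The variables $\norm{\hat c_y-c_y}_2$ and $\norm{\check c_y-c_y}_2$ then tend to $0$, and they are bounded by $2\epsilon$. We can therefore fix $s$ in such a way that, for every $h>0$, property~3 holds and $\mu(\tau<+\infty)<\eta/2$.

\emph{Choice of $h$.} Take a version of $\tilde a_y$ whose value on $(js,(j+1)s]$ is a Borel function of the path up to time $js$. Then $w$ can be recovered from $T_y(w)=w-\prim\tilde a_y(w)$, one interval after another, so $\phi$ is a Borel function of $T_y$. Hence there is a continuous $g\colon\mathbb W\to[0,1]$, depending on $y$ but not on $h$, such that $\E\abs{\phi-g(T_y)}<\eta/2$. On $\{\tau=+\infty\}$ we have
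\[
W^{\hat c_y}=T_y+\prim\bigl((\tilde a_y-a_y)\one_{[0,h]}\bigr),
\]
so that
\[
\Delta(\hat c_y)\le\frac\eta2+\E\Bigl\lvert\phi-g\Bigl(T_y+\prim\bigl((\tilde a_y-a_y)\one_{[0,h]}\bigr)\Bigr)\Bigr\rvert .
\]
By dominated convergence the right-hand side is less than $\eta$ when $h$ is small.
\end{proof}

\subsection{Strong solutions with a random parameter}
\label{baire-section}

Let $Z$ be the space of sequences $z=(z_k)_{k\ge1}$ in $\{1,\dotsc,n\}$, let $\lambda$ be the uniform product measure, and let $t_k=2^{-k}$. We think of $z_k$ as a die which is thrown at time $t_k$. It is important that no die is available at time $0$, since the germ $\sigma$-field of $B$ is trivial.

\begin{defi}
Let $\mathcal K$ be the set of all $c\in\mathrm L^2(Z,\lambda;\mathcal P)$ such that
\begin{itemize}
\item $c(z)\in\mathcal C$ for almost every $z$;
\item $\int c(z)\,\lambda(\drm z)=0$;
\item for every $k\ge1$, the process $c(z)\one_{[0,t_k]}$ depends only on $(z_j)_{j>k}$.
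\end{itemize}
\end{defi}

This is a closed convex set containing $0$, and in particular a non-empty complete metric space.

\begin{prop}
\label{baire}
There exists $c\in\mathcal K$ such that $\Delta(c(z))=0$ for almost every $z$.
\end{prop}

\begin{proof}
For $m\ge1$ let
\[
O_m=\bigcup_{k\ge m}\Bigl\{c\in\mathcal K:\ \int_{\{z_k=1\}}\Delta(c(z))\,\lambda(\drm z)<\frac1m\Bigr\}.
\]
This set is open, by Lemma~\ref{usc} and Fatou's lemma. Let us show that it is dense.

If $c\in\mathcal K$, its conditional expectation given $z_1,\dotsc,z_l$ belongs to $\mathcal K$, and converges to $c$ as $l\to\infty$. We may also multiply it by a number $\theta<1$ close to $1$. So it suffices to approximate an element of $\mathcal K$ of the form $c(z)=c_y$, where $y=(z_1,\dotsc,z_l)$ and $c_y\in\theta\mathcal C$. Note that $c_y\one_{[0,t_l]}$ does not depend on $y$ and has mean $0$, so it vanishes. Given $\eta<1/m$, apply Lemma~\ref{split} with $h=t_k$, where $k>\max(l,m)$ is large enough, and set
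\[
c'(z)=\hat c_y\ \text{ if }z_k=1,\qquad c'(z)=\check c_y\ \text{ otherwise.}
\]
By property~1, $c'$ has mean $0$. By property~2, $c'(z)\one_{[0,t_j]}$ vanishes for $j\ge k$, and for $j<k$ it depends only on $z_k$ and $(z_i)_{j<i\le l}$. Hence $c'\in\mathcal K$. By properties~3 and~4, $c'$ is within $\eta$ of $c$ and belongs to $O_m$.

Baire's theorem now provides $c\in\bigcap_mO_m$. Put $\psi(z)=\Delta(c(z))$. Then $\int_{\{z_k=1\}}\psi\,\drm\lambda$ tends to $0$ along a subsequence. On the other hand
\[
\lim_{k\to\infty}\int_{\{z_k=1\}}\psi\,\drm\lambda=\frac1n\int\psi\,\drm\lambda .
\]
Indeed this is clear for functions of finitely many coordinates, and these are dense in $\mathrm L^1(\lambda)$. Thus $\psi=0$ almost everywhere.
\end{proof}

\begin{cor}
\label{random}
There is a Borel map $\Psi\colon Z\times\mathbb W\to\mathbb W$ such that, whenever $(\zeta,B')$ has law $\lambda\otimes\gamma$, the process $X=\Psi(\zeta,B')$ satisfies the following.
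\begin{enumerate}
\item $X$ has law $\mu$.
\item $X=B'+\prim a$, with $\norm{a-b(X)}_2\le2\epsilon$ and $\abs a\le K+\epsilon$.
\item For every $t>0$, the variable $X_t$ is almost surely a function of $(B'_s)_{s\le t}$ and of the $\zeta_k$ such that $t_k<t$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $c$ be given by Proposition~\ref{baire}. Since $M^c$ and $W^c$ depend continuously on $c$ in probability, the processes $M=M^{c(z)}$ and $W'=W^{c(z)}$ have jointly measurable versions on $Z\times\mathbb W$. Let
\[
\mathsf Q=M_\infty\,(\lambda\otimes\mu).
\]
Under $\mathsf Q$ the variable $z$ has law $\lambda$, and conditionally on $z$ the law of $x$ is $\mu^{c(z)}$. So $W'$ is a Brownian motion for the filtration $\sigma(z)\otimes\mathcal G_t$, and $(z,W')$ has law $\lambda\otimes\gamma$. Since $c$ has mean $0$ we have $\int M_\infty\,\drm\lambda=1$. Hence $x$ has law $\mu$ under $\mathsf Q$.

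For $m\ge1$ and almost every $z$, there is a least index $i=i_m(z)$ such that $\E\abs{\phi(x)-g_i(W^{c(z)})}<1/m$. Then $g_{i_m(z)}(W')\to\phi(x)$ in $\mathrm L^1(\lambda\otimes\mu)$. As $\phi$ is a Borel injection, there is a Borel map $\Psi$ such that $x=\Psi(z,W')$ almost surely. The three assertions concern only the law of $(\zeta,B',X)$, so we may check them for $(z,W',x)$ under $\mathsf Q$. The first one has been proved and the second one is~\eqref{bounds}.

For the third, let $\mathcal A_t$ be the completed $\sigma$-field generated by $(x_s)_{s\le t}$ and the $z_k$ with $t_k<t$. By the definition of $\mathcal K$, both $M_t$ and $(W'_s)_{s\le t}$ are $\mathcal A_t$-measurable. The density of $\mathsf Q$ on $\sigma(z)\otimes\mathcal G_t$ being $M_t$, the $z_k$ with $t_k\ge t$ are independent of $\mathcal A_t$ under $\mathsf Q$. The increments of $W'$ after $t$ are independent of $\sigma(z)\otimes\mathcal G_t$. Thus $(z,W')$ splits into a past $S$ which is $\mathcal A_t$-measurable and a future $S'$ which is independent of $\mathcal A_t$. For every bounded Borel function $F$ we obtain
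\[
F(x_t)=\E^{\mathsf Q}\bigl(F(x_t)\mid S,S'\bigr)=\E^{\mathsf Q}\bigl(F(x_t)\mid S\bigr),
\]
as required.
\end{proof}

\begin{rem}
In particular $\mu=\int\mu^{c(z)}\,\lambda(\drm z)$ is a mixture of measures whose densities with respect to $\mu$ lie in $[1-\epsilon,1+\epsilon]$, and for which F\"ollmer's equation has a strong solution, so that~\eqref{lehec} holds with a minimum.
\end{rem}

\subsection{Hiding dice in a Brownian motion}

We now show that the dice can be produced from $B$ at an arbitrarily small cost. The Fourier computation below is the classical analysis of Tsirelson's equation, see~\cite{tsirelson} and~\cite[section IX.3]{ry}.

\begin{lem}
\label{hide}
Let $B$ be a Brownian motion and let $\epsilon>0$. There exist a strong drift $\prim e$, with $\abs e\le\epsilon\one_{[0,1]}$, and a sequence $\zeta=(\zeta_k)_{k\ge1}$ such that
\begin{enumerate}
\item $(\zeta,B+\prim e)$ has law $\lambda\otimes\gamma$;
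\item $\zeta_k$ is a function of $(B_s)_{s\le t_k}$ for every $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We first treat a real Brownian motion $\beta$ on an interval $[0,T]$. Let $s_j=2^{-j}T$ and $\ell_j=s_j-s_{j+1}$ for $j\ge0$. Let $\xi_j$ be the fractional part of $(\beta_{s_j}-\beta_{s_{j+1}})/(\epsilon\ell_j)$, and put
\[
v_t=\epsilon\,\xi_{j+1}\quad\text{for }t\in(s_{j+1},s_j],\qquad Y=\beta-\prim v .
\]
The process $v$ is adapted and takes values in $[0,\epsilon]$. By Girsanov's theorem there is an equivalent probability $\mathsf P^*$ under which $Y$ is a Brownian motion in the filtration of $\beta$. Moreover
\[
\xi_j\equiv\xi_{j+1}+\frac{Y_{s_j}-Y_{s_{j+1}}}{\epsilon\ell_j}\pmod 1 .
\]
Let $\mathcal Y_j$ be generated by the increments of $Y$ after $s_j$. Then $\xi_0-\xi_j$ is $\mathcal Y_j$-measurable modulo $1$, and $\xi_j$ is independent of $\mathcal Y_j$ under $\mathsf P^*$. So for every integer $m\ne0$
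\[
\bigl\lvert\E^*(\e^{2\pi\mathrm im\xi_0}\mid\mathcal Y_j)\bigr\rvert
=\bigl\lvert\E^*\e^{2\pi\mathrm im\xi_j}\bigr\rvert
\le\exp\Bigl(-\frac{2\pi^2m^2}{\epsilon^2\ell_j}\Bigr).
\]
Letting $j\to\infty$, we see that under $\mathsf P^*$ the variable $\xi_0$ is uniform and independent of $Y$.

Return to the original probability. By equivalence, the conditional law of $\xi_0$ given $Y$ has a density. If $G(Y,\cdot)$ is its distribution function, then $G(Y,\xi_0)$ is uniform and independent of $Y$. Let $\bar v_t=\E(v_t\mid Y_s,\,s\le t)$. By (C),
\[
\beta'=Y+\prim\bar v=\beta+\prim(\bar v-v)
\]
is a Brownian motion. It is a function of $Y$, hence it is independent of the fair die $\lceil nG(Y,\xi_0)\rceil$. Finally $\bar v-v$ is adapted to $\beta$ and bounded by $\epsilon$.

Apply this construction to the increments of the first coordinate of $B$ on each interval $(t_{k+1},t_k]$, and call $\zeta_k$ the resulting die. Leave unchanged the other coordinates and the increments after $t_1$. Different intervals involve independent increments of $B$, and the lemma follows.
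\end{proof}

\subsection{The representation formula}

Putting the two steps together gives our main result.

\begin{thm}
\label{main}
Let $B$ be a Brownian motion. Let $\mu\ll\gamma$ be a probability measure, $b$ its F\"ollmer drift and $K\in[0,+\infty]$ the essential supremum of $\abs b$. For every $\epsilon>0$ there is a strong drift $U=\prim u$ such that $X=B+U$ satisfies the following.
\begin{enumerate}
\item $X$ has law $\mu$.
\item $\int_0^\infty\abs{u_t-b_t(X)}^2\,\drm t\le\epsilon^2$ almost surely.
\item $\abs u\le K+\epsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume $\epsilon\le1/2$. Take $e$ and $\zeta$ from Lemma~\ref{hide}, let $B'=B+\prim e$, and let $X=\Psi(\zeta,B')$ be given by Corollary~\ref{random}. Then $X$ has law $\mu$. The path $(B'_s)_{s\le t}$ and the $\zeta_k$ with $t_k<t$ are functions of $(B_s)_{s\le t}$, so $X$ is adapted to $B$. Finally $X-B=\prim u$ with $u=a+e$, and
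\[
\norm{u-b(X)}_2\le3\epsilon,\qquad\abs u\le K+2\epsilon .
\]
It remains to replace $\epsilon$ by $\epsilon/3$.
\end{proof}

\begin{thm}
\label{representation}
Let $B$ be a Brownian motion on any filtered probability space. For every probability measure $\mu$ on $\mathbb W$,
\[
\ent(\mu\mid\gamma)=\inf_U\Bigl(\frac12\E\norm U^2\Bigr),
\]
where $U$ runs over the drifts such that $B+U$ has law $\mu$, or only over the strong ones, and $\inf\emptyset=+\infty$. Either set of drifts is non-empty if and only if $\mu\ll\gamma$.
\end{thm}

\begin{proof}
By (A) the entropy is at most the infimum, and there is no admissible drift unless $\mu\ll\gamma$. If $\mu\ll\gamma$, the drift of Theorem~\ref{main} satisfies $\norm U\le\norm{b(X)}_2+\epsilon$. By (B),
\[
\bigl(\E\norm U^2\bigr)^{1/2}\le\bigl(2\ent(\mu\mid\gamma)\bigr)^{1/2}+\epsilon . \qedhere
\]
\end{proof}

\subsection{Optimality}

By~\eqref{pythagoras}, a finite infimum is attained by $U$ exactly when $B+U$ solves~\eqref{SDE}. Tsirelson's example thus rules out $\epsilon=0$ in the second assertion of Theorem~\ref{main}. One could still hope to make $\abs{u_t-b_t(X)}$ uniformly small. The next example shows that it may be impossible to do better than the trivial choice $u=0$, even if the law of $X$ is left free. The proof uses a resampling test, in the spirit of the cosiness criteria of~\cite{es}.

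\begin{prop}
\label{example}
There is a measure $\mu$ equivalent to $\gamma$, whose F\"ollmer drift satisfies $\abs b=\one_{[0,1]}$, and for which the following holds.
\begin{enumerate}
\item If $r<1$, no strong drift satisfies $\abs{u_t-b_t(B+U)}\le r$ on $[0,1]$.
\item No strong drift such that $B+U$ has law $\mu$ satisfies $\abs u\le1$ or $\frac12\E\norm U^2=\ent(\mu\mid\gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $d=1$; in higher dimension use the first coordinate. Write $w(I)$ for the increment of a path $w$ over an interval $I$, and let $\sgn0=1$. For $k\ge1$, choose disjoint intervals $J_{k,i,m}$, indexed by $1\le i\le k$ and $m\in\mathbb Z^{k+1}$, in the left half of $(t_{k+1},t_k]$, each of positive length at most $16^{-k}$. Choose disjoint intervals $I_{k,i}$, $1\le i\le k$, of positive length in the right half. Define
\[
D_k(w)=\Bigl(\Bigl\lfloor\frac{k\,w(I_{k,i})}{\abs{I_{k,i}}}\Bigr\rfloor\Bigr)_{i\le k},
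\qquad
\sigma_k(w)=\bigl(\sgn w(J_{k,i,D_{k+1}(w)})\bigr)_{i\le k}.
\]
Let $b_t(w)$ be the $i$-th entry of $\sigma_k(w)$ when $t\in I_{k,i}$. Let $b_t=1$ at the other times of $[0,1]$, and $b_t=0$ for $t>1$. This process is progressive, and it is the F\"ollmer drift of the measure $\mu=\exp(\int b\,\drm x-1/2)\,\gamma$.

Suppose that $U$ contradicts the first assertion, so that in particular $\abs u\le2$ on $[0,1]$. Fix $k_0$ such that $2(1-r)k_0\ge1$ and
\[
\sum_{k\ge k_0}\delta_k\le\frac12,\qquad\text{where }\delta_k=2^{-k}+4k4^{-k}.
\]
Let $N>k_0$ and let $s_N$ be the midpoint of $(t_{N+1},t_N]$. Let $B^*$ be obtained from $B$ by replacing its path on $[0,s_N]$ by an independent copy and keeping the later increments. The process $X=B+U$ is a function of $B$, and we let $X^*$ be the same function of $B^*$. Set $A_k=\{\sigma_k(X)=\sigma_k(X^*)\}$. Any function of $B$ is a limit in probability of functions of the increments after $s_N$, so
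\begin{equation}
\label{cosy}
\lim_{N\to\infty}\mathsf P(A_{k_0})=1 .
\end{equation}

Let $\beta_k=\bigl(\sgn B(J_{k,i,D_{k+1}(X)})\bigr)_{i\le k}$ and define $\beta_k^*$ likewise from $B^*$ and $X^*$. The index $D_{k+1}(X)$ is known at time $t_{k+1}$, so $\beta_k$ is uniform on $\{-1,1\}^k$. If $X(J)$ and $B(J)$ have different signs then $\abs{B(J)}\le2\abs J$, an event of probability at most $2\abs J^{1/2}$. Hence
\[
\mathsf P(\sigma_k(X)\ne\beta_k)\le2k4^{-k},
\]
and the same holds for $X^*$. Since $\beta_N$ and $\beta_N^*$ are independent, we get $\mathsf P(A_N)\le\delta_N$.

Now let $k_0\le k<N$. Outside $A_{k+1}$ there is an interval $I=I_{k+1,i}$ on which $b(X)$ and $b(X^*)$ are opposite. As $B(I)=B^*(I)$, we have $\abs{X(I)-X^*(I)}\ge2(1-r)\abs I$, and so $D_{k+1}(X)\ne D_{k+1}(X^*)$. Then $\beta_k$ and $\beta_k^*$ are read on disjoint intervals. Conditionally on the past of $(B,B^*)$ at time $t_{k+1}$, they coincide with probability $2^{-k}$. Thus $\mathsf P(A_k\setminus A_{k+1})\le\delta_k$. Summing over $k$ gives $\mathsf P(A_{k_0})\le1/2$ for all $N$, contrary to~\eqref{cosy}.

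For the second assertion, let $X=B+U$ have law $\mu$. If $\abs u\le1$, then~\eqref{projection} and $\abs b=1$ force $u=b(X)$ on $[0,1]$. If the energy equals the entropy, \eqref{pythagoras} leads to the same conclusion. This is excluded by the first assertion.
\end{proof}

\section{Applications}

The following consequences use the fact that the law of $B+U$ is exactly the prescribed one, and not merely close to it.

\subsection{The Bou\'e and Dupuis formula}

The formula of~\cite{boue-dupuis} concerns bounded functions. It was extended to functions bounded from below in~\cite{lehec}, and to real functions satisfying integrability conditions in~\cite{ustunel14,hariya,hw}. No condition is needed, and $f$ may equal $-\infty$ on a set of positive measure.

\begin{thm}
For every Borel function $f\colon\mathbb W\to[-\infty,+\infty]$,
\[
\log\Bigl(\int_{\mathbb W}\e^f\,\drm\gamma\Bigr)=\sup_U\E\Bigl(f(B+U)-\frac12\norm U^2\Bigr).
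\]
The supremum is over the drifts, or the strong drifts, for which $\norm U^2$ and the negative part of $f(B+U)$ are integrable, and $\sup\emptyset=-\infty$.
\end{thm}

\begin{proof}
Let $U$ be such a drift and let $\nu$ be the law of $B+U$. The inequality $\int f\,\drm\nu-\ent(\nu\mid\gamma)\le\log\int\e^f\,\drm\gamma$ is classical for bounded $f$ and extends by truncation. Together with (A), it bounds the supremum from above.

For the converse we may assume that $\int\e^f\,\drm\gamma>0$. For $m$ large, let $\mu_m$ have density $C_m^{-1}\e^{\min(f,m)}\one_{\{f>-m\}}$, where $C_m$ is the normalizing constant. Then $\mu_m$ has finite entropy, $f>-m$ almost surely under $\mu_m$, and
\[
\int f\,\drm\mu_m-\ent(\mu_m\mid\gamma)\ge\log C_m .
\]
By Theorem~\ref{representation} the supremum over strong drifts is at least $\log C_m$. Finally $C_m\to\int\e^f\,\drm\gamma$ by monotone convergence.
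\end{proof}

Taking $f=0$ on a set and $f=-\infty$ elsewhere, we obtain the cost of steering a Brownian path into this set with probability one. The set may well be nowhere dense.

\begin{cor}
For every Borel set $A\subset\mathbb W$,
\[
-\log\gamma(A)=\inf\Bigl\{\frac12\E\norm U^2\ :\ U\text{ strong drift},\ B+U\in A\text{ almost surely}\Bigr\}.
\]
\end{cor}

\subsection{Bounded controls}

In stochastic control, the weak formulation lets the controller choose the filtered space and the Brownian motion, while the strong formulation does not. For drifts bounded by less than a given constant, the two formulations produce the same laws.

\begin{thm}
Let $R>0$ and let $\mu$ be a probability measure on $\mathbb W$. The following are equivalent.
\begin{enumerate}
\item On some filtered space, $\mu$ is the law of $B+U$ for a drift such that $\operatorname{ess\,sup}\abs u<R$.
\item For every Brownian motion $B$, the measure $\mu$ is the law of $B+U$ for a strong drift such that $\operatorname{ess\,sup}\abs u<R$.
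\end{enumerate}
\end{thm}

\begin{proof}
Under the first condition, $\mu\ll\gamma$ by (A) and $K<R$ by~\eqref{projection}. Apply Theorem~\ref{main} with $\epsilon<R-K$. The converse is obvious.
\end{proof}

By Proposition~\ref{example}, the equivalence fails for the constraint $\abs u\le R$.

\subsection{Reversed Brascamp--Lieb inequality}

Let $P_1,\dotsc,P_m$ be orthogonal projections of $\R^d$, with ranges $E_i$, such that $\sum\omega_iP_i$ is the identity for some positive numbers $\omega_i$. Let $\gamma_i$ be the Wiener measure on $E_i$-valued paths. The entropic form of the reversed Brascamp--Lieb inequality is proved in~\cite[section 3.5]{lehec} for measures with regular cylindrical densities. The same argument now gives an adapted coupling for arbitrary densities.

\begin{thm}
Let $\mu_i\ll\gamma_i$ be probability measures and let $\epsilon>0$. There are processes $X_i$ of law $\mu_i$, with $X_i$ adapted to $P_iB$, such that the law $\mu$ of $\sum\omega_iX_i$ satisfies
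\[
\ent(\mu\mid\gamma)\le\sum_{i=1}^m\omega_i\ent(\mu_i\mid\gamma_i)+\epsilon .
\]
\end{thm}

\begin{proof}
Theorem~\ref{representation}, applied to the Brownian motions $P_iB$, gives strong drifts $U_i$ such that $X_i=P_iB+U_i$ has law $\mu_i$ and
\[
\frac12\sum\omega_i\E\norm{U_i}^2\le\sum\omega_i\ent(\mu_i\mid\gamma_i)+\epsilon .
\]
We have $\sum\omega_iX_i=B+\sum\omega_iU_i$. Moreover $\abs{\sum\omega_iv_i}^2\le\sum\omega_i\abs{v_i}^2$ whenever $v_i\in E_i$, by the Cauchy--Schwarz inequality and the identity $\sum\omega_i\abs{P_iy}^2=\abs y^2$. The result follows from (A).
\end{proof}

\end{document}
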